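# Loschmidt echo of the PT-symmetric resonant level model: exact scaling functions and the interacting case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the return amplitude of a resonant level coupled to two leads by complex conjugate hoppings, with and without dot–lead repulsion. Without interaction, the universal curves of the PT-unbroken and PT-broken phases are given by a single infinite product over the eigenvalues of the logarithmic kernel. This proves the $t^{-1/4}$ law observed numerically in the broken phase, and explains a reported failure of analytic continuation. For the scaling theory at any repulsion, we prove that the PT-broken amplitude behaves as $t^{-g/2}\exp(\mathrm{const}\cdot te^{-i\theta})$. Here $g$ is the dimension of the tunnelling operator and $\theta=\pi g/(2-2g)$. The dot occupancy along this evolution tends to $1/2$, the value associated with screening.

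## I. Introduction

Complex couplings can change the infrared physics of a quantum impurity. For non-Hermitian Kondo models this has been seen by perturbative renormalisation and the Bethe ansatz [1,2], and more recently through exact spectra, impurity entropies and the numerical renormalisation group [3,4]. Much less is known about real-time dynamics, in particular when PT symmetry is broken and some modes are amplified.

In Hermitian models the Loschmidt echo is a standard probe. For the resonant level model it has a form-factor expansion [5], and Fredholm representations exist for related junctions [6]. With interactions, boundary conformal field theory predicts a decay $t^{-g/2}$ [5,7,8], which has been tested numerically [7]. Non-Hermitian echoes have been computed for lossy potential scatterers [9].

Yoshimura, Bidzhiev and Saleur (YBS) [10] treated the noninteracting PT-symmetric resonant level model. They found numerically that the normalised echo follows a universal curve in the broken phase and decays as $t^{-1/4}$. They left several points open:

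- the origin of this power law and the form of the curve;
- why continuation from the unbroken phase fails at fourth order, and only for the real part;
- how a power law typical of healed wires can coexist with an unscreened impurity;
- what happens with interactions.

We address all four. The main results are the exact curves (12) and (15) of the free model, and the asymptotic laws (17) and (18) of the interacting one. The free results are derived from the lattice Hamiltonian. The interacting results are proved for the Coulomb gas which defines the scaling theory, and we take the standard bosonisation leading to that gas from the literature.

Section II introduces the model. Section III solves the free case and Section IV treats the interacting case. Section V concludes. Two asymptotic estimates are proved in the appendices.

## II. The PT-symmetric interacting resonant level model

### A. The model

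Let $H_A,H_B$ be identical tight-binding leads with unit hopping, ending at the sites $\mp1$. We take $H=H_0+H_d$, with

$$
\begin{aligned}
H_0&=H_A+H_B+U(n_0-\tfrac12)(n_{-1}+n_1-1)+\varepsilon n_0,\\
H_d&=-\gamma(c_{-1}^\dagger c_0+c_0^\dagger c_{-1})-\gamma^*(c_1^\dagger c_0+c_0^\dagger c_1).
\end{aligned}\tag{1}
$$

The detuning $\varepsilon$ is zero except in Sec. III A. In the initial state $\Psi_0$ the dot is empty and both leads are in the same half-filled Slater ground state of $H_0$. The echo is

$$
\mathcal L(t)=\langle\Psi_0|e^{iH_0t}e^{-iHt}|\Psi_0\rangle .\tag{2}
$$

As in [10], we put $\tilde\Gamma=(\gamma^2+\gamma^{*2})/2$. Phase I is $0<\tilde\Gamma<1$, and the PT-broken phase III is $\tilde\Gamma<0$.

### B. Dependence on the couplings

Replace $(\gamma,\gamma^*)$ by independent variables $(\gamma_A,\gamma_B)$. For finite leads, $\mathcal L$ is entire in them. A real rotation of the lead index fixes $H_0$, $n_0$ and $\Psi_0$, and rotates $(\gamma_A,\gamma_B)$. Each homogeneous Taylor term is therefore a multiple of a power of $\gamma_A^2+\gamma_B^2$.

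Thus, for every $U$, the amplitude is an entire function of $\tilde\Gamma$ with the Taylor coefficients of the Hermitian model. The same holds with $n_0$ inserted. In particular, $\mathcal L\equiv1$ on the exceptional line $\tilde\Gamma=0$.

### C. The scaling theory

For the Hermitian model these coefficients are those of the Anderson–Yuval gas [11,12]. In the scaling limit,

$$
\mathcal L(t)=\sum_{n\ge0}(-w)^n\int_{0<t_1<\dots<t_{2n}<t}\ \prod_{j<k}\,[i(t_k-t_j)]^{2g(-1)^{k-j}},\tag{3}
$$

where $w$ is a positive multiple of $\tilde\Gamma$ and

$$
g=\frac14+\Big(\frac2\pi\arctan\frac U2-\frac12\Big)^2 .
$$

Every repulsion $0<U<\infty$ gives $g<1/2$. We allow any $0<g<1/2$, which also covers the anisotropic Kondo model in this range.

Since $\sum_{j<k}(-1)^{k-j}=-n$, Eq. (3) reads

$$
\mathcal L(t)=F\big(we^{i\pi(1-g)}t^{2-2g}\big),\qquad
F(z)=\sum_{n\ge0}z^n\int_{0<s_1<\dots<s_{2n}<1}\prod_{j<k}(s_k-s_j)^{2g(-1)^{k-j}}.\tag{4}
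$$

We shall use the following bound repeatedly. If $V$ is increasing and the points lie in $(0,\tau)$, then

$$
\sum_{j<k}(-1)^{k-j}V(s_k-s_j)\le -nV(\tau)+\sum_{j=1}^{2n-1}\big[V(\tau)-V(s_{j+1}-s_j)\big].\tag{5}
$$

Indeed, at fixed $j$ the numbers $V(\tau)-V(s_k-s_j)$ are nonnegative and decrease with $k$, so their alternating sum is at most its first term.

By (5), the $n$th coefficient of $F$ is at most $\Gamma(1-2g)^{2n-1}/\Gamma\big((2n-1)(1-2g)+2\big)$ for $n\ge1$. Hence $F$ is entire.

## III. Loschmidt echo in the noninteracting case

### A. A duality between phases I and III

Set $U=0$ and take infinite leads, with local density of states $\rho(E)=\sqrt{4-E^2}/2\pi$. Wick's theorem gives

$$
\mathcal L=\det(1+S\Sigma)=e^{\operatorname{tr}S\Sigma}\,{\det}_2(1+S\Sigma)\tag{6}
$$

on $L^2(0,t)$. With $\vartheta$ the step function, the convolution kernels are

$$
S(s)=\vartheta(s)e^{-i\varepsilon s},\qquad
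\Sigma(s)=2\tilde\Gamma\int_{-2}^2 dE\,\rho(E)e^{-iEs}\big[\vartheta(s)\vartheta(E)-\vartheta(-s)\vartheta(-E)\big].
$$

The transform $\int\Sigma(s)e^{i\omega s}ds$ equals $\tilde\Gamma\big(i\omega+\operatorname{sgn}\omega\sqrt{4-\omega^2}\big)$ for $|\omega|<2$. Its modulus is at most $2|\tilde\Gamma|$ for all $\omega$.

The scaling limit is $t\to\infty$ at fixed $x=2\tilde\Gamma t$ and $h=\varepsilon t$. Rescale the time interval to $(0,1)$. The multiplier then converges boundedly to $x\operatorname{sgn}\omega$. So $\Sigma$ and its adjoint converge strongly, with $\Sigma\to-ix\mathcal H$, where

$$
\mathcal Hf(s)=\frac1\pi\,\mathrm{PV}\!\int\frac{f(s')}{s-s'}\,ds'.
$$

The rescaled $S$ is the fixed Hilbert–Schmidt operator $S_h$ with kernel $\vartheta(s-s')e^{-ih(s-s')}$. The product therefore converges in Hilbert–Schmidt norm, and $\det_2$ converges. Moreover,

$$
\operatorname{Re}\operatorname{tr}S\Sigma=-2\tilde\Gamma\int_0^2\rho(E)\frac{1-\cos[(E+\varepsilon)t]}{(E+\varepsilon)^2}\,dE\ \longrightarrow\ -x\phi(h),
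$$

where $\phi(h)=\pi^{-1}\int_h^\infty(1-\cos u)u^{-2}du$. Hence

$$
|\mathcal L|\to\Phi(x,h)=e^{-x\phi(h)}\,\big|{\det}_2(1-ixS_h\mathcal H)\big|.\tag{7}
$$

Now $\mathcal H$ is real, $\overline{S_h}=S_{-h}$, and $\phi(h)+\phi(-h)=1$. This gives the exact duality

$$
\Phi(-x,-h)=e^{x}\,\Phi(x,h).\tag{8}
$$

The PT-broken echo is the Hermitian echo at the opposite detuning, multiplied by $e^{2|\tilde\Gamma|t}$.

### B. The universal curves

Let $h=0$. Call a function on $(0,1)$ odd or even according to its parity about $1/2$. The operator

$$
\mathsf Gf(s)=-\frac1\pi\int\log|s-s'|\,f(s')\,ds'\tag{9}
$$

is positive and compact on odd functions. Denote its eigenvalues there by $1/\lambda_n$, with $\lambda_0\le\lambda_1\le\cdots$.

We claim that $K=-S_0\mathcal H$ has these eigenvalues, each twice. Write $S_0=\frac12|1\rangle\langle1|+\mathsf A$, where $\mathsf A$ has kernel $\frac12\operatorname{sgn}(s-s')$. Both $\mathsf A$ and $\mathcal H$ are antisymmetric and reverse parity.

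The term $|1\rangle\langle1|\mathcal H$ annihilates even functions and maps odd functions to even ones. So $K$ is block triangular, with the diagonal blocks of $-\mathsf A\mathcal H$. The odd block is $\mathsf G$, because $(\mathsf Gf)'=-\mathcal Hf$ and $\mathsf A$ produces the odd primitive of an even function.

The transpose of the even block is the product of the same two factors in reverse order. It therefore has the same nonzero spectrum, with multiplicities. This proves the claim, and

$$
{\det}_2(1+ixK)=\prod_{n\ge0}(1+ix/\lambda_n)^2e^{-2ix/\lambda_n}.\tag{10}
$$

Define

$$
\Pi(x)=\prod_{n\ge0}\Big(1+\frac{x^2}{\lambda_n^2}\Big).\tag{11}
$$

For $x=2|\tilde\Gamma|t$, Eq. (7) becomes

$$
\boxed{\ |\mathcal L_{\rm I}|=e^{-x/2}\,\Pi(x),\qquad |\mathcal L_{\rm III}|=e^{x/2}\,\Pi(x).\ }\tag{12}
$$

Appendix B shows that $\lambda_n=\mu_n+O(\sqrt{\log n/n})$, with $\mu_n=2\pi(n+\frac58)$. Hence $\sum_n|\log(\lambda_n/\mu_n)|<\infty$. We may thus compare (11), by dominated convergence, with

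$$
\prod_{n\ge0}\Big(1+\frac{x^2}{\mu_n^2}\Big)=\frac{\Gamma(5/8)^2}{|\Gamma(5/8+ix/2\pi)|^2}.
$$

Stirling's formula gives, as $x\to\infty$,

$$
\Pi(x)\sim\mathcal A\,x^{-1/4}e^{x/2},\qquad
\mathcal A=\frac{\Gamma(5/8)^2}{(2\pi)^{3/4}}\prod_{n\ge0}\frac{\mu_n^2}{\lambda_n^2}.\tag{13}
$$

This establishes the power law directly in real time.

### C. The biorthogonal norm

In phase III there are bound states with energies $\pm iE_b$, where $E_b=2|\tilde\Gamma|/\sqrt{1-2\tilde\Gamma}$. Each has weight $r^2=(1-\tilde\Gamma)/(1-2\tilde\Gamma)$ on the dot [10]. YBS consider $\bar{\mathcal L}=\mathcal L/\sqrt{|\mathcal N|}$, with

$$
\mathcal N=\det\Big[1+\sum_\pm(e^{\pm2E_bt}-1)\,PQ_\pm P\Big].
$$

Here $P$ projects onto the initial Fermi sea and $Q_\pm$ are the spectral projectors of the bound states.

The one-particle Hamiltonian is complex symmetric, so $Q_\pm=R_\pm R_\pm^T$ for normalised eigenvectors $R_\pm$. Then $\mathcal N$ reduces to a $2\times2$ determinant built from

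$$
C_{\alpha\beta}=R_\alpha^TPR_\beta=2\tilde\Gamma r^2\int_0^2\frac{\rho(E)\,dE}{(E+i\alpha E_b)(E+i\beta E_b)},\qquad\alpha,\beta=\pm .
$$

The eigenvalue equation is $2\tilde\Gamma\int_{-2}^2\rho(E)\,dE/(E^2+E_b^2)=-1$, which gives $C_{+-}=-r^2/2$. Normalisation gives $C_{++}+C_{--}=1-r^2$. Hence $C_{\pm\pm}=\frac12(1-r^2\pm ic)$, with

$$
c=8|\tilde\Gamma|r^2E_b\int_0^2\frac{E\rho(E)\,dE}{(E^2+E_b^2)^2}\ \longrightarrow\ \frac2\pi\qquad(\tilde\Gamma\to0^-).
$$

Expanding the determinant yields, for any $\tilde\Gamma<0$,

$$
\mathcal N=(\cosh E_bt+ic\sinh E_bt)^2 .\tag{14}
$$

The universal curve of the broken phase is therefore

$$
\boxed{\ |\bar{\mathcal L}_{\rm III}|=\frac{e^{x/2}\,\Pi(x)}{\sqrt{\cosh^2x+4\pi^{-2}\sinh^2x}}\ \sim\ \frac{2\pi\mathcal A}{\sqrt{\pi^2+4}}\,x^{-1/4}.\ }\tag{15}
$$

In particular, $|\bar{\mathcal L}_{\rm III}/\mathcal L_{\rm I}|^2\to4\pi^2/(\pi^2+4)$.

Equation (14) also explains the failure of analytic continuation. The amplitude $\mathcal L$ continues exactly, by Sec. II B. The norm equals $1$ in phase I, whereas for $\gamma=iJ$,

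$$
|\mathcal N|^{-1/2}=1-2\Big(1+\frac4{\pi^2}\Big)t^2J^4+o(J^4).
$$

The first discrepancy is thus of fourth order, is purely real, and is present for every $t>0$. This is the pattern reported in [10].

## IV. Approaching the PT-broken phase by a rotation of time

### A. Long-time behaviour

Let $0<g<1/2$ and define the Euclidean amplitude $Z(\tau)=F(\tau^{2-2g})$. In phase III we may write $w=|w|e^{-i\pi}$. Equation (4) then becomes

$$
\mathcal L(t)=Z\big(T_Kte^{-i\theta}\big),\qquad T_K=|w|^{1/(2-2g)},\qquad \theta=\frac{\pi g}{2(1-g)}.\tag{16}
$$

Trading an imaginary coupling for a complex scale is familiar from the ground-state energy of the imaginary sine-Gordon model [13]. What matters here is that $\theta<\pi/2$ precisely when $g<1/2$. Real time in the broken phase then lies strictly inside the half-plane where Hermitian positivity applies.

We also consider the left–right dot occupancy at an intermediate time,

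$$
d(u,t)=\frac{\langle\Psi_0|e^{-iH(1-u)t}\,n_0\,e^{-iHut}|\Psi_0\rangle}{\langle\Psi_0|e^{-iHt}|\Psi_0\rangle},\qquad 0<u<1 .
$$

In the gas, $\sigma(s)=1-2n_0(s)$ starts at $+1$ and flips at each $s_j$. Let $Y(u,\tau)$ be the series for $Z(\tau)$ with $\sigma(u)$ inserted in the integrals of (4). Then $d=\frac12(1-Y/Z)$, evaluated at $\tau=T_Kte^{-i\theta}$.

**Theorem.** *For every $0<g<1/2$ there are constants $C_g,e_g>0$ such that, for all $w<0$ and as $T_Kt\to\infty$,*

$$
\boxed{\ \mathcal L(t)=C_g\,e^{ig\theta/2}\,(T_Kt)^{-g/2}\exp\!\big(e_gT_Kt\,e^{-i\theta}\big)\,[1+o(1)]\ }\tag{17}
$$

*and, for each fixed $0<u<1$,*

$$
d(u,t)\to\tfrac12 .\tag{18}
$$

### B. Proof

Appendix A proves that, for real $\tau\to\infty$,

$$
Z(\tau)\sim C_g\tau^{-g/2}e^{e_g\tau},\qquad Y(u,\tau)/Z(\tau)\to0 .\tag{19}
$$

To leave the real axis, introduce the self-adjoint and semibounded spin-boson Hamiltonian

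$$
H_a=\int_0^\infty\!\omega\, b_\omega^\dagger b_\omega\,d\omega+n_0\Big[\int_0^\infty\!\sqrt{2g\omega}\,e^{-a\omega/2}(b_\omega+b_\omega^\dagger)\,d\omega+\frac{2g}a\Big]-a^{-g}\sigma^x .
$$

Let $\Omega$ be the boson vacuum with $n_0=0$, and set

$$
Z_a=\langle\Omega|e^{-\tau H_a}|\Omega\rangle,\qquad Y_a=\langle\Omega|e^{-(1-u)\tau H_a}(1-2n_0)e^{-u\tau H_a}|\Omega\rangle .
$$

Expand in $\sigma^x$ and perform the Gaussian average. A history with $2n$ flips has weight

$$
a^{-2gn}\exp\Big[g\iint\frac{n_0(s)n_0(s')\,ds\,ds'}{(a+|s-s'|)^2}-\frac{2g}a\int n_0(s)\,ds\Big]=\prod_{j<k}(a+s_k-s_j)^{2g(-1)^{k-j}}.
$$

By (5) and dominated convergence, $Z_a\to Z$ and $Y_a\to Y$ for real $\tau$ as $a\to0$.

For $\operatorname{Re}\tau>0$, the spectral theorem and the Cauchy–Schwarz inequality give

$$
|Z_a(\tau)|\le Z_a(\operatorname{Re}\tau),\qquad |Y_a(u,\tau)|^2\le Z_a(2u\operatorname{Re}\tau)\,Z_a\big(2(1-u)\operatorname{Re}\tau\big).\tag{20}
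$$

Vitali's theorem extends the convergence to this half-plane. So (20) also holds for $Z$ and $Y$.

Now consider the analytic functions

$$
\lambda^{g/2}e^{-e_g\lambda\tau}Z(\lambda\tau),\qquad \lambda^{g/2}e^{-e_g\lambda\tau}Y(u,\lambda\tau),\qquad\lambda\ge1 .
$$

By (19) and (20), they are bounded on compact subsets of $\operatorname{Re}\tau>0$, uniformly in $\lambda$. On the real axis they converge as $\lambda\to\infty$, to $C_g\tau^{-g/2}$ and to $0$ respectively.

Vitali's theorem gives the same limits throughout the half-plane. Taking $\tau=e^{-i\theta}$ and $\lambda=T_Kt$ proves (17) and (18). ∎

The same argument covers every complex coupling with $-2\pi(1-g)<\arg w<0$, with $e^{-i\theta}$ replaced by $i\exp[i\arg w/(2-2g)]$.

### C. Growth rate and screening

Equation (17) shows that the broken phase stays unstable at every repulsion. The ratio of the oscillation frequency to the growth rate is $\tan\theta$, which depends only on $g$. At the self-dual point $U=2$ we have $g=1/4$, so $\theta=\pi/6$ and the power law is $t^{-1/8}$.

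The quantity $-e_gT_K$ is the Hermitian ground-state energy. Its value is known from integrability [14]; we quote it, and have not used it in the proof. With $\xi=g/(1-g)$,

$$
e_g=\frac{\Gamma(\frac12-\frac\xi2)}{\sqrt\pi\,\Gamma(1-\frac\xi2)}\,\Gamma(1-g)^{1+\xi}.
$$

The growth rate is then

$$
e_gT_K\cos\theta=\frac{\sqrt\pi\,\Gamma(1-g)^{1+\xi}}{\Gamma(1-\frac\xi2)\,\Gamma(\frac12+\frac\xi2)}\,T_K .\tag{21}
$$

As $g\to1/2$, where $w=2\tilde\Gamma/\pi$, this tends to $2|\tilde\Gamma|$, the rate found independently in Sec. III. Thus (21) is the interacting counterpart of the imaginary bound-state energy.

Equation (18) resolves the apparent conflict between healing and the absence of screening. The value $d=3/2$ in [10] belongs to a state with both imaginary bound states filled. Time evolution instead favours filling the amplified mode and emptying the damped one, and for that filling YBS found $d=1/2$. The theorem shows that the occupancy selected by the evolution is $1/2$ for every repulsion, where no one-particle description is available.

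## V. Conclusions

In the free model, the two universal echoes are related by an elementary factor, and both are given by the spectrum of one fixed operator. With repulsion, the PT-broken amplitude is a Hermitian amplitude along a complex ray. Its exponential growth multiplies the orthogonality power $t^{-g/2}$, and the accompanying dot occupancy has the screened value.

Several questions remain open. We have not evaluated $C_g$ or constructed a biorthogonal norm for $U>0$, so (17) concerns the unnormalised amplitude. For attractive interactions $\theta>\pi/2$, and the ray leaves the half-plane controlled by (20). The Hermitian real-time echo at $g<1/2$ lies on the boundary of that half-plane and is not covered either.

## Appendix A: Euclidean asymptotics

We prove (19). The relation of the gas to the inverse-square Ising chain, and the use of correlation inequalities in the spin-boson model, go back to [11,15]; see also [16]. Constants $C$ depend only on $g$.

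### 1. Ising representation

For $0<R\le\infty$, let

$$
V_R(s)=2g\log s-2g\int_R^\infty\min(s,r)\frac{dr}{r^2}.
$$

This function is nondecreasing and concave, is constant for $s\ge R$, and obeys $V_R'\le2g/s$. Let $Z_R(\tau)$ be the gas on $(0,\tau)$ with weights $\exp\sum_{j<k}(-1)^{k-j}V_R(s_k-s_j)$, so that $Z_\infty=Z$.

The normalised weights define a random spin $\sigma(s)$, equal to $+1$ outside $(0,\tau)$. Write $m_{R,\tau}(s)=\langle\sigma(s)\rangle$ and $G_{R,\tau}(s,s')=\langle\sigma(s)\sigma(s')\rangle$.

Restrict the flips to $\delta\mathbb Z$ and give each the weight $\delta$. By (5) and dominated convergence, these Riemann sums converge as $\delta\to0$. Put $v_n=V_R(|n|\delta)$ for $n\ne0$, and $v_0=2\log\delta$.

Two summations by parts show that each pair of opposite spins at a distance of $n$ cells contributes $e^{-b_n}$, where $b_n=v_n-\frac12(v_{n+1}+v_{n-1})$. For $R=\infty$,

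$$
b_1=(1-g)\log\frac1\delta-g\log2,\qquad b_n=g\log\frac{n^2}{n^2-1}\quad(n\ge2).\tag{A1}
$$

For finite $R$ and small $\delta$, the $b_n$ lie between $0$ and these values, since $V_R$ and $V_\infty-V_R$ are concave. We thus have an Ising ferromagnet with plus boundary conditions, and its correlation inequalities pass to the limit.

By Griffiths' inequalities [17], $0\le m_{R,\tau}\le m_{\infty,\tau}$, and both $m$ and $G$ decrease when the interval is enlarged. Hence $G$ has a translation-invariant limit $G_R(s-s')$ on the whole line. Freezing one of the two spins gives $0\le G_R(r)\le m_{\infty,2r}(r)$.

By the GHS inequality [18], the truncated two-point function decreases when nonnegative fields are increased. Shrinking the interval amounts to applying infinite fields. Therefore

$$
0\le G_{R,\tau}(s,s')-G_R(s-s')\le m_{R,\tau}(s)\,m_{R,\tau}(s').\tag{A2}
$$

### 2. Decay of the magnetisation

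We show that

$$
m_{R,\tau}(s)\le\frac{C}{1+\min(s,\tau-s)} .\tag{A3}
$$

This implies the second statement of (19), and also $G_R(r)\le C/(1+r)$.

Open each bond of length $n$ independently with probability $p_n=1-e^{-b_n}$, with $b_n$ as in (A1). By the Fortuin–Kasteleyn comparison [19], the magnetisation of a cell is at most the probability that it is connected to the exterior. We estimate this probability using uncrossed points, in the spirit of [20].

Fix $L$ and take $\delta=L/\ell$, with $\ell$ a large integer. Call a bond *short* if $n\le\ell$, and *long* otherwise. Call a point between two cells a *cut* if no open short bond crosses it.

The cuts form a stationary renewal sequence of density $\varrho=\exp(-\sum_{n\le\ell}nb_n)$. Given a cut at $0$, there is a cut at $k\ge1$ with probability $u_k=\exp(-\sum_{n\le\ell}\min(n,k)b_n)$. With $d_\ell=\log(1+1/\ell)$, these sums telescope:

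$$
\frac1\varrho=\frac{L^g}\delta e^{-g\ell d_\ell},\qquad
\frac{u_k}\varrho=\Big(\frac\ell k\Big)^ge^{-g(\ell-k)d_\ell}\quad(1\le k\le\ell),
$$

and $u_k=\varrho$ for $k\ge\ell$.

Let $q(k)$ be the probability that no cut separates the cells $0$ and $k$. Then $\chi=\sum_{k\in\mathbb Z}q(k)$ is the size-biased mean spacing of the cuts. Expanding the renewal generating function at $1$ gives

$$
\chi=\frac2\varrho-1+2\sum_{k\ge1}\Big(\frac{u_k}\varrho-1\Big).
$$

Consequently,

$$
\limsup_{\ell\to\infty}\frac\chi\ell\le2L^{g-1}+2\int_0^1\Big[\Big(\frac{e^{y-1}}y\Big)^g-1\Big]dy .
$$

The integral increases with $g$. At $g=\frac12$, the bound $e^{y/2}\le1+y(\sqrt e-1)$ shows that it is at most $\frac43e^{-1/2}-\frac13<\frac12$. We may therefore fix $L$ so that $\chi\le\ell$ for all large $\ell$.

Since $q$ decreases with $|k|$, we get $q(\ell)\le\frac12$. Cuts in windows separated by $\ell$ cells are independent, so $q(k)\le2^{-\lfloor|k|/2\ell\rfloor}$.

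Let $p^>$ be $p_{|n|}$ restricted to $|n|>\ell$. Its total mass is at most $2gd_\ell\le2g/\ell$, and its mass beyond $k$ is $O(1/k)$. The convolution $\kappa=q*p^>$ thus has total mass at most $2g<1$, and mass at most $C\ell/k$ beyond $k$.

Decompose an open self-avoiding path at its $j$ long bonds. If the path reaches distance $k$, then either its last short segment or the part before that segment covers $k/2$. The van den Berg–Kesten inequality [21] bounds the probability of such a path by

$$
\sum_{j\ge0}\Big[\sum_{|n|\ge k/2}\kappa^{*j}(n)+2(2g)^jq(\lceil k/2\rceil)\Big]\le\frac{C\ell}k .
$$

Here the inner sum is at most $Cj^2(2g)^{j-1}\ell/k$, because one of the $j$ steps has length at least $k/2j$. Since $\ell/k=L/(k\delta)$, the bound is uniform in $\delta$, and (A3) follows.

### 3. The short-range gas

Put $\zeta=e^{-V_R(R)/2}=(e/R)^g$, and choose $R=R_0$ so small that $\zeta R<1-2g$.

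Divide the flips into *groups*, separated by gaps longer than $R$. The weight factorises over groups, with a factor $\zeta$ per flip and pair potential $V_R-V_R(R)$. By the argument for (5), a group of $N$ flips has weight at most $\zeta[\zeta R/(1-2g)]^{N-1}$ after integration over its gaps.

Let $A(p)$ and $B(p)$ be the Laplace transforms, in the length, of the weights of groups with odd and even $N$. They are positive, finite and nonincreasing for $p\ge0$. A gap longer than $R$ contributes $W(p)=e^{-pR}/p$.

A stretch between successive long gaps with $\sigma=+1$ is either one even group, or two odd groups enclosing any number of even ones. Its transform is

$$
M=B+\frac{A^2W}{1-BW},\qquad\text{and}\qquad
\int_0^\infty e^{-p\tau}Z_R(\tau)\,d\tau=\frac1p+\frac1{p^2}\frac M{1-WM}.
$$

There is a unique $p_c>0$ with $BW=1$. On $(p_c,\infty)$, the function $WM$ decreases continuously from $\infty$ to $0$, so it equals $1$ at some $p_0>p_c$.

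After multiplication by $e^{-p_0\tau}$, the function $Z_R-1$ obeys a proper renewal equation. Its increment law has a density and an exponential moment. Its source is continuous and exponentially decaying. The key renewal theorem [22] gives

$$
\log Z_{R_0}(\tau)=p_0\tau+\mathrm{const}+o(1).\tag{A4}
$$

### 4. Restoring the long-range tail

Squaring $\sigma(s+R)-\sigma(s)$ and integrating over $s$ gives

$$
\sum_{j<k}(-1)^{k-j}\min(s_k-s_j,R)=-\frac14\int_{\mathbb R}[1-\sigma(s)\sigma(s+R)]\,ds .
$$

Since $\partial_RV_R=2g\min(s,R)/R^2$, it follows that

$$
\log\frac{Z(\tau)}{Z_{R_0}(\tau)}=-\frac g2\int_{R_0}^\infty\frac{dR}{R^2}\int_{\mathbb R}[1-G_{R,\tau}(s,s+R)]\,ds .\tag{A5}
$$

Separate the pairs with one point in $(0,\tau)$ from those with both points there. The inner integral becomes $\tau+\min(R,\tau)-X_1-X_2-X_3$, where

$$
X_1=2\int_0^{\min(R,\tau)}m_{R,\tau}(s)\,ds,\qquad X_2=[\tau-\min(R,\tau)]\,G_R(R),
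$$

$$
X_3=2\int_0^{(\tau-R)_+/2}\big[G_{R,\tau}(s,s+R)-G_R(R)\big]\,ds .
$$

We treat these terms in turn.

- By (A3), $X_1\le C\log(1+R)$ uniformly in $\tau$. It converges at fixed $R$, because $m_{R,\tau}(s)$ is monotone in $\tau$.
- The term $X_2$ is the sum of $\tau G_R(R)$ and a part that is bounded, by (A3), and converges at fixed $R$.
- By (A2) and (A3), the integrand of $X_3$ lies between $0$ and $C/(1+s)^2$. It is monotone in $\tau$, so $X_3$ is bounded and converges.

By dominated convergence, these three terms contribute to (A5) only a multiple of $\tau$, a constant and $o(1)$. The remaining term is

$$
-\frac g2\int_{R_0}^\infty\frac{\tau+\min(R,\tau)}{R^2}\,dR=-\frac g2\Big(\frac\tau{R_0}+\log\frac\tau{R_0}+1\Big).
$$

Together with (A4), this gives $\log Z=e_g\tau-\frac g2\log\tau+\log C_g+o(1)$. Finally, $Z\ge1$ forces $e_g>0$.

## Appendix B: Spectrum of the logarithmic kernel

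The $\lambda_n$ are the antisymmetric sloshing eigenvalues of a half-plane covered by a dock with one gap. Their asymptotics is classical [23]. For completeness we prove the estimate needed in Sec. III B, by gluing half-line solutions as in [24].

### 1. Numbering

The $\lambda_n$ are the min–max values of

$$
\int_{y>0}|\nabla\varphi|^2\,ds\,dy\Big/\int_0^1|\varphi(s,0)|^2ds
$$

over odd $\varphi$. Comparison with the half-strip $0<s<1$, with Neumann and with Dirichlet walls, gives

$$
\pi(2n+1)\le\lambda_n\le\pi(2n+2).
$$

These intervals are disjoint, and $\mu_n$ is interior to the $n$th. It therefore suffices to find some eigenvalue close to $\mu_n$.

### 2. The half-line solution

For $\operatorname{Re}p>0$, put

$$
X(p)=\sqrt p\,\exp\Big[\frac p\pi\int_0^\infty\frac{\log(1+v)}{p^2+v^2}\,dv\Big].
$$

Then $X(i\omega)X(-i\omega)=|\omega|(1+|\omega|)$. Also $X(i)=\sqrt2\,e^{3\pi i/8}$, since $\mathrm{PV}\int_0^\infty\log(1+v)\,dv/(v^2-1)=\pi^2/8$.

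Let $\psi$ vanish for $y<0$ and have Laplace transform $X(p)/(1+p^2)$. The Fourier transform of $\psi'+\mathcal H\psi$ is $-i\omega/X(-i\omega)$, which is bounded and analytic in the upper half-plane. Hence $\psi'+\mathcal H\psi=0$ for $y>0$.

Continue $X$ by $X(p)X(-p)=\mp ip(1\mp ip)$ for $\pm\operatorname{Im}p>0$, and deform the inversion contour. This gives

$$
\psi(y)=\sqrt2\sin\Big(y+\frac{3\pi}8\Big)+r(y),\qquad
r(y)=-\frac1\pi\int_0^\infty\frac{v\,e^{-vy}\,dv}{(1+v^2)X(v)}=O\big((1+y)^{-3/2}\big).
$$

### 3. Gluing

For $\mu=\mu_n$, the function

$$
\psi(\mu s)-\psi(\mu(1-s))-\sqrt2\sin(\mu s+3\pi/8)
$$

is odd about $1/2$, and $\partial_s+\mu\mathcal H$ annihilates it on $(0,1)$. Write it as $f+e$, with $f$ supported in $(0,1)$ and $e$ outside. Then $\|f\|_2\to1$ and $|e(s)|\le C\mu^{-3/2}|s-\frac12|^{-3/2}$.

Integrating the equation and using oddness gives $f=\mu\mathsf G(f+e)$ on $(0,1)$.

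On this interval, a unit charge at $s'\notin[0,1]$ has the same logarithmic potential, up to a constant, as the density

$$
\frac1\pi\frac{\sqrt{s'(s'-1)}}{|s'-s|\sqrt{s(1-s)}} .
$$

Hence $\mathsf Ge=\mathsf Gu$ there, for an odd function $u$ on $(0,1)$ with $|u|\le C\mu^{-3/2}[s(1-s)]^{-1/2}$. In an orthonormal eigenbasis of $\mathsf G$, we obtain

$$
(\lambda_k-\mu)f_k=\mu u_k .
$$

Split $u=u^{(1)}+u^{(2)}$, where $u^{(2)}$ is the part within $1/\mu$ of the endpoints. Then

$$
\sum_k|u^{(1)}_k|^2\le C\mu^{-3}\log\mu,\qquad
\sum_k\frac{|u^{(2)}_k|^2}{\lambda_k}\le\langle u^{(2)},\mathsf Gu^{(2)}\rangle\le C\mu^{-4}\log\mu .
$$

Suppose that $|\lambda_k-\mu|\ge\Delta$ for all $k$, with $\Delta\le1$. Then $\lambda_k/(\lambda_k-\mu)^2\le2\mu/\Delta^2$, and Parseval's identity gives $\|f\|_2^2\le C\log\mu/(\mu\Delta^2)$. Since $\|f\|_2\to1$, some eigenvalue lies within $C\sqrt{\log\mu/\mu}$ of $\mu_n$. By part 1, it is $\lambda_n$.
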